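\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,textwidth=16cm,textheight=23cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\PG}{PG}

\title[Domination in total graphs up to a factor of four]
  {Domination in total graphs of finite rings\\ up to a factor of four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dol\v{z}an and Oblak conjectured a formula for the domination number of
the total graph of a finite ring. For $M_n(\F_q)$ it reads $n(q-1)+1$.
We prove that the formula is correct within a factor of four for every
finite ring. The main step is that any $m\le(n+2)q/4$ matrices in
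$M_n(\F_q)$ can be made simultaneously invertible by adding one matrix
to all of them. Hence the smallest rank-metric code of covering radius
at most $n-1$ has size of order $nq$, uniformly in $n$ and $q$. The same
lower bound holds for maximal partial spreads of $\PG(2n-1,q)$. The
proof uses a sharp theorem on hyperplanes: if $m$ affine hyperplanes do
not cover $\F_q^N$, then the difference set of the uncovered points
contains the common direction space of at most $2m/q$ of them.
\end{abstract}

\maketitle

\section{Introduction}

Given matrices $A_1,\dots,A_m$ over a finite field, one may ask for a
matrix $X$ such that every sum $X+A_i$ is invertible. The least $m$ for
which this can fail governs domination in the total graphs of finite
rings. We determine it up to an absolute constant factor.

All rings in this paper are finite, nonzero and unital, so their
zero-divisors, zero included, are their nonunits. The \emph{total graph}
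$\tau(R)$ has the elements of $R$ as vertices, and joins two of them
when their sum is a nonunit. Anderson and Badawi~\cite{AB} defined it in
the commutative case, and Dol\v{z}an and Oblak~\cite{DO} studied it for
arbitrary finite rings. We write $\gamma(\tau(R))$ for its domination
number, the least size of a set that contains each vertex or one of its
neighbours. Following~\cite{DS}, we call $D\subseteq R$ a
\emph{covering set} if each $x\in R$ has a nonunit sum with some member
of $D$, and we write $\kappa(R)$ for the least size of a covering set.
Covering sets are dominating, so $\gamma(\tau(R))\le\kappa(R)$.

Let $J(R)$ be the Jacobson radical of $R$, and put
\[
 \mu(R)=\min_i\{n_i(q_i-1)+1\},\qquad\text{where}\quad
 R/J(R)\cong\prod_i M_{n_i}(\F_{q_i}).
\]
The scalar multiples of the matrix units $E_{11},\dots,E_{1n}$ form a
covering set of $M_n(\F_q)$ with $n(q-1)+1$ elements; see
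\cite[Lemma~4.2]{DO} and \cite[Proposition~3.1]{DS}. Dol\v{z}an and
Oblak~\cite[p.~2910]{DO} conjectured that
\begin{equation}\label{For_conjecture}
 \gamma(\tau(R))=\mu(R)
\end{equation}
whenever all $n_i\ge2$.

Dol\v{z}an and \v{S}krekovski~\cite{DS} found that one element can be
saved for $R=M_2(\F_q)$ with $q$ odd. For the rings in the conjecture
other than $M_2(\F_q)$, they reduced the problem to finding
$\kappa(M_n(\F_q))$. In particular, they proved
\cite[Theorem~1.2]{DS} that
\begin{equation}\label{For_DS}
 \gamma(\tau(M_n(\F_q)))=\kappa(M_n(\F_q))\qquad\text{for }n\ge3.
\end{equation}
Their lower bounds for $\kappa$ concern $n=2$ and lie between $q$ and
$2q$.

The number $\kappa(M_n(\F_q))$ has also appeared in other forms. It is
the least size of a code in $M_n(\F_q)$ whose covering radius in the
rank metric is at most $n-1$~\cite{GY}. It is the domination number of
the singular difference graph, whose determination is posed as an open
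problem in~\cite{Hadimani}. It is also the least $k$ for which
$M_n(\F_q)$ fails Handelman's property $((k))$, which asks that any $k$
translates of the group of units have a common
element~\cite{Handelman}. At least a proportion $1/q$ of all matrices
are singular, so comparing cardinalities cannot give a lower bound
greater than $q$. The lower bounds known to us from the literature do
not grow with $n$.

We show that~\eqref{For_conjecture} gives the right order of magnitude,
with no restriction on the ring.

\begin{theorem}\label{Tm_main}
\begin{enumerate}
\item[(a)] For every $n\ge1$ and every prime power $q$,
\[
 \frac{(n+2)q}{4}<\kappa(M_n(\F_q))\le n(q-1)+1.
\]
For $n\ge3$, the same bounds hold for $\gamma(\tau(M_n(\F_q)))$.
\item[(b)] For every finite ring $R$,
\[
 \tfrac14\,\mu(R)<\gamma(\tau(R))\le\kappa(R)\le\mu(R).
\]
\end{enumerate}
\end{theorem}

For $q=2$, the two bounds in~(a) differ by a factor of less than two.
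We do not obtain the exact value. Whether
$\kappa(M_n(\F_q))=n(q-1)+1$ holds for all $n$ and $q$ remains open.

The lower bound is a special case of a theorem on subspaces. A
\emph{common complement} of subspaces $K_1,\dots,K_m$ of $V$ is a
subspace $L$ with $V=L\oplus K_i$ for all $i$. If a small family has a
common complement, then it still has one after we add a subspace that
is far from all its members.

\begin{theorem}\label{Tm_complement}
Let $C,K_1,\dots,K_m$ be $k$-dimensional subspaces of a
finite-dimensional vector space over $\F_q$, and let $\delta\ge1$ be an
integer such that
\[
 \dim(C\cap K_i)\le k-\delta\quad\text{for all }i,\qquad
 m\le\frac{(\delta+2)q}{4}.
\]
If $K_1,\dots,K_m$ have a common complement, then so do
$C,K_1,\dots,K_m$.
\end{theorem}

Theorem~\ref{Tm_complement} also applies to partial spreads.
Glynn~\cite{Glynn} proved that a maximal partial line spread of
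$\PG(3,q)$ has at least $2q$ members. De Boeck~\cite{DeBoeck} extended
his method to $(n-1)$-spaces of $\PG(2n-1,q)$ and obtained the bound
$2q-1$. In Corollary~\ref{Cor_spreads} we get more than $(n+2)q/4+1$
members, which is stronger for all $q$ once $n\ge6$.

Our main tool concerns the points left uncovered by a family of
hyperplanes.

\begin{theorem}\label{Tm_hyperplanes}
Let $W$ be the set of points of $\F_q^N$ that lie on none of the affine
hyperplanes $p_i\cdot y=a_i$, $1\le i\le m$, and suppose that
$W\ne\varnothing$. Then there is a set $B$ of at most $2m/q$ indices
such that
\[
 \{v\in\F_q^N:p_i\cdot v=0\text{ for all }i\in B\}\subseteq W-W.
\]
In particular, if $W$ lies in a hyperplane $c\cdot y=a$, then $c$ is a
linear combination of at most $2m/q$ of the vectors $p_i$.
\end{theorem}

The bound $2m/q$ is attained for every $q$
(Example~\ref{Ex_sharp}). The last assertion says that in an
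irredundant hyperplane cover, every normal vector takes part in a short
linear dependence. Szegedy~\cite{Szegedy} and Nagy, Pach and
Tomon~\cite{NPT} studied a different parameter of such covers, the
dimension spanned by all the normals.

We use the polynomial method in the form that goes back to
Jamison~\cite{Jamison}, Brouwer and Schrijver~\cite{BS}, and Alon and
Tarsi~\cite{AT}. Jamison's theorem is applied to rank-one perturbations
of a matrix in~\cite[Section~6]{DS}, and the hyperplanes we consider
arise in the same way. The step of taking a maximal nonzero product of
linear forms in a truncated polynomial algebra is familiar; it occurs,
for example, in the recent work~\cite{ABC} on additive bases. We add two
ideas. The first is to multiply the polynomial of a family of
hyperplanes by a translate of one of its factors, so that the leading
form of the product does not depend on the translation. The second is
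an exchange argument that moves the whole family while keeping this
leading form nonzero.

Section~\ref{Sec_forms} collects the facts about leading forms that we
need, and Section~\ref{Sec_hyperplanes} proves
Theorem~\ref{Tm_hyperplanes}. Section~\ref{Sec_complements} contains
the exchange argument and the proof of Theorem~\ref{Tm_complement}.
Section~\ref{Sec_rings} deduces Theorem~\ref{Tm_main} and the bound for
partial spreads.

\section{Leading forms of functions}\label{Sec_forms}

Let $E$ be a vector space over $\F_q$ with basis $e_1,\dots,e_N$. An
element of the symmetric algebra $S(E)=\F_q[e_1,\dots,e_N]$ defines a
function on the dual space $E^*$, where $e\in E$ takes the value $y(e)$
at $y\in E^*$. A monomial is \emph{reduced} if none of its exponents
exceeds $q-1$. Every function $g:E^*\to\F_q$ is defined by exactly one
linear combination of reduced monomials, its \emph{reduced polynomial}.
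This is obtained from any polynomial defining $g$ by repeatedly
replacing $e_s^q$ with $e_s$. Its degree, denoted by $\deg g$, is
therefore the least degree of a polynomial defining $g$, and does not
depend on the basis. We put $\deg0=-\infty$.

Consider the graded algebra
\[
 \T(E)=S(E)/(e^q:e\in E).
\]
Since $(\sum\lambda_se_s)^q=\sum\lambda_se_s^q$ for $\lambda_s\in\F_q$,
the ideal here is generated by $e_1^q,\dots,e_N^q$. Thus, for every
basis of $E$, the reduced monomials form a basis of $\T(E)$.

Suppose that $g$ is defined by a polynomial $P$ of degree at most $d$.
We write $[g]_d$ for the image in $\T(E)$ of the homogeneous part of $P$
of degree $d$. Reduction fixes the reduced monomials and lowers the
degree of all others, so $[g]_d$ is the part of degree $d$ of the
reduced polynomial of $g$. Hence $[g]_d$ depends neither on $P$ nor on
the basis, and it is nonzero exactly when $\deg g=d$. If $\deg g\le d$
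and $\deg g'\le d'$, then multiplying defining polynomials gives
\begin{equation}\label{For_product}
 [gg']_{d+d'}=[g]_d\,[g']_{d'}.
\end{equation}

The following two lemmas are standard.

\begin{lemma}\label{L:annihilator}
Let $\varphi\in\T(E)$ be nonzero and homogeneous.
\begin{enumerate}
\item[(a)] If $e_s\varphi=0$, then $e_s$ has exponent $q-1$ in every
reduced monomial that occurs in $\varphi$.
\item[(b)] If $u\varphi=0$ for all $u$ in a $t$-dimensional subspace of
$E$, then $\deg\varphi\ge t(q-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $e_s$ annihilates the reduced monomials in which $e_s$
has exponent $q-1$, and sends the others to distinct reduced monomials.
This proves~(a). For~(b), extend a basis of the subspace to a basis of
$E$ and apply~(a) to its first $t$ members.
\end{proof}

\begin{lemma}\label{L:support}
Let $h$ be a nonzero $\F_q$-valued function on a finite vector space
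over $\F_q$. If $h$ vanishes at $0$ and at every point outside a
subspace $Z$ of codimension $s$, then $\deg h>s(q-1)$.
\end{lemma}

\begin{proof}
Take coordinates $x_1,\dots,x_N$ in which $Z$ is given by
$x_1=\dots=x_s=0$, and let $h_0(x_{s+1},\dots,x_N)$ be the reduced
polynomial of the restriction of $h$ to $Z$. The reduced polynomial of
$h$ is then
\[
 (1-x_1^{q-1})\cdots(1-x_s^{q-1})\,h_0.
\]
As $h_0$ is nonzero and vanishes at $0$, its degree is positive.
\end{proof}

\section{Differences of uncovered points}\label{Sec_hyperplanes}

Fix $p_1,\dots,p_m\in E$ and $a_1,\dots,a_m\in\F_q$, and assume that
\[
 W=\{y\in E^*:y(p_i)\ne a_i\text{ for all }i\}
\]
is nonempty. Let $f$ be the function on $E^*$ defined by
$\prod_i(p_i-a_i)$. It is nonzero exactly on $W$, and $d=\deg f$
satisfies $0\le d\le m$. Note that $d$ can be smaller than $m$. For
$A\subseteq\{1,\dots,m\}$, write
\[
 p_A=\prod_{i\in A}p_i\in\T(E),\qquad p_\varnothing=1.
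\]

\begin{lemma}\label{L:difference}
Suppose that $\varphi=[f]_d\,p_A$ is nonzero. Put
$U=\langle p_i:i\notin A\rangle$ and $t=\dim U$.
\begin{enumerate}
\item[(a)] Every $v\in E^*$ that vanishes on $U$ belongs to $W-W$.
\item[(b)] If $c\in E$ and $y(c)$ is the same for all $y\in W$, then
$c\in U$.
\item[(c)] If $p_i\varphi=0$ for all $i\notin A$, then $t\le2m/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the function
\[
 g(y)=f(y)\prod_{i\in A}\bigl(y(p_i)+v(p_i)-a_i\bigr).
\]
By~\eqref{For_product}, we have $[g]_{d+|A|}=\varphi\ne0$. Hence
$g(y)\ne0$ for some $y$. The first factor shows that $y\in W$, and the
others show that $(y+v)(p_i)\ne a_i$ for $i\in A$. For $i\notin A$ we
have $(y+v)(p_i)=y(p_i)\ne a_i$. Thus $y+v\in W$ as well.

(b) Every element of $W-W$ vanishes at $c$. By~(a), so does every
functional that vanishes on $U$. Therefore $c\in U$.

(c) Here $u\varphi=0$ for all $u\in U$. Since $t\le m-|A|$,
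Lemma~\ref{L:annihilator}(b) gives
\[
 t(q-1)\le d+|A|\le m+(m-t),
\]
that is, $tq\le2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tm_hyperplanes}]
Identify $E=\F_q^N$ with its dual by the dot product. Since
$[f]_d\ne0$, there is an inclusion-maximal set $A$ with
$[f]_d\,p_A\ne0$. Choose a set $B$ of indices outside $A$ such that the
vectors $p_i$, $i\in B$, form a basis of
$\langle p_i:i\notin A\rangle$. Then $|B|\le2m/q$ by
Lemma~\ref{L:difference}(c), and the two assertions follow from
parts~(a) and~(b).
\end{proof}

\begin{example}\label{Ex_sharp}
Let $E$ have basis $u_1,c_1,\dots,u_j,c_j$. Take the $m=jq$ vectors
\[
 u_s+\lambda c_s,\qquad 1\le s\le j,\quad\lambda\in\F_q,
\]
and let all $a_i$ be zero. Then $W$ consists of the functionals $y$ with
$y(c_s)=0$ and $y(u_s)\ne0$ for every $s$. They all vanish at
$c=c_1+\dots+c_j$. A set of the given vectors whose span contains $c$
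must include two vectors for each $s$, so it has at least $2j=2m/q$
members.
\end{example}

\section{Common complements}\label{Sec_complements}

Inside a subspace $E$ whose dimension exceeds that of a complement by
one, the common complements of $K_1,\dots,K_m$ correspond to the points
of $E^*$ outside $m$ hyperplanes. If none of them improves on the least
possible intersection with $C$, then Lemma~\ref{L:difference} places a
vector of $C$ in the span of a few of the subspaces $E\cap K_i$. We
show that this cannot remain true when that vector is exchanged for
other vectors of $C$.

\begin{proof}[Proof of Theorem~\ref{Tm_complement}]
Let $V$ be the ambient space and put $\ell=\dim V-k$. We may assume
that $m\ge1$. In this proof, a \emph{complement} is a common complement
of $K_1,\dots,K_m$. Let $r$ be the least value of $\dim(L\cap C)$ over
all complements $L$. If $r=0$, we are done. We assume that $r\ge1$ and
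prove that $m>(\delta+2)q/4$.

\emph{Step 1: admissible subspaces.} Call a subspace $E\subseteq V$
\emph{admissible} if
\[
 \dim E=\ell+1,\qquad\dim(E\cap C)=r,\qquad
 E\text{ contains a complement}.
\]
Such subspaces exist. Indeed, take a complement $L$ with
$\dim(L\cap C)=r$. Then $L+C\ne V$, and $L+\langle u\rangle$ is
admissible for every $u\notin L+C$.

Let $E$ be admissible. Since $E+K_i=V$, the space $E\cap K_i$ is
one-dimensional. Let $p_i^E$ span it, and let $f_E$ be the function on
$E^*$ defined by $p_1^E\cdots p_m^E$. Rescaling the vectors $p_i^E$
will have no effect on what follows. We have $f_E(y)\ne0$ exactly when
$\ker y$ is a complement. In particular, $f_E$ is not the zero
function. A complement contained in $E$ must contain $E\cap C$, by the
minimality of $r$. Thus
\begin{equation}\label{For_forced}
 f_E(y)\ne0\quad\Longrightarrow\quad y\text{ vanishes on }E\cap C.
\end{equation}

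\emph{Step 2: an extremal choice.} Let $d$ be the largest value of
$\deg f_E$ over all admissible $E$. For $A\subseteq\{1,\dots,m\}$, call
an admissible subspace $E$ \emph{$A$-regular} if
\[
 [f_E]_d\prod_{i\in A}p_i^E\ne0\quad\text{in }\T(E).
\]
This implies $\deg f_E=d$. By the choice of $d$, there is a
$\varnothing$-regular subspace. Fix a set $A$ of largest size for which
an $A$-regular subspace exists, and write
\[
 U_E=\langle p_i^E:i\notin A\rangle.
\]
By~\eqref{For_forced} and Lemma~\ref{L:difference}(b), applied with all
$a_i=0$,
\begin{equation}\label{For_span}
 E\cap C\subseteq U_E\qquad\text{for every $A$-regular subspace }E.
\end{equation}

From now on, fix an $A$-regular subspace $E$ for which $t=\dim U_E$ is
as large as possible. Put $p_i=p_i^E$ and $\varphi=[f_E]_d\,p_A$. The
maximality of $A$ gives $p_i\varphi=0$ for all $i\notin A$. The
definition of $U_E$ and Lemma~\ref{L:difference}(c) yield
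\begin{equation}\label{For_t}
 |A|\le m-t,\qquad t\le2m/q.
\end{equation}

Choose a nonzero $c\in E\cap C$. Then $c\in U_E$ by~\eqref{For_span},
and so $c\varphi=0$. Let $B$ be a set of indices outside $A$ such that
the vectors $p_i$, $i\in B$, form a basis of $U_E$. Choose $j\in B$
such that $p_j$ has a nonzero coefficient in $c$, and put
\[
 U'=\langle p_i:i\in B\setminus\{j\}\rangle.
\]
Then $\dim U'=t-1$ and $c\notin U'$. Let $H$ be a hyperplane of $E$
that contains $U'$ but not $c$. It does not contain $p_j$, since it
would otherwise contain $U_E$. Consequently,
\begin{equation}\label{For_H}
 H\cap K_j=0,\qquad\dim(H\cap C)=r-1.
\end{equation}

\emph{Step 3: exchanging $c$.} For $x\in C$, let $\iota_x:E\to V$ be
the linear map that is the identity on $H$ and sends $c$ to $x$. Fix a
basis $e_1,\dots,e_\ell$ of $H$, put $e_{\ell+1}=c$, and fix a basis of
each $V/K_i$. Let $M_i(x)$ be the $\ell\times(\ell+1)$ matrix of the
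composite map
\[
 E\xrightarrow{\ \iota_x\ }V\longrightarrow V/K_i.
\]
Its first $\ell$ columns do not depend on $x$, and its last column is
linear in $x$. Let $M_i^{(s)}(x)$ be obtained by deleting column $s$,
and define
\[
 p_i(x)=\sum_{s=1}^{\ell+1}(-1)^s\det M_i^{(s)}(x)\,e_s\in E.
\]
By Cramer's rule, $p_i(x)$ is nonzero exactly when $M_i(x)$ has rank
$\ell$, and in that case it spans the kernel of $M_i(x)$. The
coefficient of $c$ in $p_i(x)$ does not depend on $x$, and its other
coefficients are linear in $x$. Since $\iota_c$ is the inclusion of $E$
in $V$, we may assume after rescaling that $p_i=p_i(c)$.

Let $f_x$ be the function on $E^*$ defined by $p_1(x)\cdots p_m(x)$,
and let $g_x\in\T(E)$ be the part of degree $d$ of its reduced
polynomial in $e_1,\dots,e_{\ell+1}$. Put
\[
 \varphi_x=g_x\prod_{i\in A}p_i(x)\in\T(E),
\]
so that $\varphi_c=\varphi$. Fix a reduced monomial $\omega$ that occurs
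in $\varphi$, and let $h(x)$ be the coefficient of $\omega$ in
$\varphi_x$. Thus $h$ is a function on $C$ with $h(c)\ne0$.

To bound its degree, expand the $m+|A|$ linear factors used to form
$\varphi_x$. Each term selects one basis vector from each factor. Its
coefficient is a polynomial in $x$ whose degree is at most the number of
selections other than $c$. Since $c\varphi=0$,
Lemma~\ref{L:annihilator}(a) shows that $c$ has exponent $q-1$ in
$\omega$. Reduction never raises an exponent, so a term contributing to
$\omega$ selects $c$ at least $q-1$ times. Using~\eqref{For_t}, we get
\begin{equation}\label{For_upper}
 \deg h\le m+|A|-(q-1)\le2m-t-(q-1).
\end{equation}

\emph{Step 4: the support of $h$.} We claim that
\begin{equation}\label{For_support}
 h(x)\ne0\quad\Longrightarrow\quad x\notin H\ \text{ and }\ x\in U'+K_j.
\end{equation}
Suppose that $h(x)\ne0$. Then $\varphi_x\ne0$ and $g_x\ne0$, so $f_x$ is
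not the zero function. Choose $y\in E^*$ with $y(p_i(x))\ne0$ for all
$i$. Each $p_i(x)$ is nonzero and hence spans the kernel of $M_i(x)$.
This kernel meets the $\ell$-dimensional space $\ker y$ trivially.
Therefore $L=\iota_x(\ker y)$ has dimension $\ell$ and meets every $K_i$
trivially. In other words, $L$ is a complement contained in
\[
 E_x=H+\langle x\rangle.
\]
If $x\in H$, then $L=H$, and~\eqref{For_H} contradicts the minimality
of $r$. So $x\notin H$, and $\iota_x$ is an isomorphism from $E$ onto
$E_x$. Moreover, $E_x\cap C=(H\cap C)\oplus\langle x\rangle$ has
dimension $r$. Hence $E_x$ is admissible.

The vector $\iota_x(p_i(x))$ spans $E_x\cap K_i$, so $\iota_x$
identifies $f_x$ with a nonzero multiple of $f_{E_x}$. The maximality of
$d$ gives $\deg f_x\le d$, and therefore $g_x=[f_x]_d$. Now
$\varphi_x\ne0$ says that $E_x$ is $A$-regular.

For $i\in B\setminus\{j\}$, the vector $p_i$ lies in $H\cap K_i$, so it
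also spans $E_x\cap K_i$. Let $p'$ span $E_x\cap K_j$. By~\eqref{For_H},
$p'$ lies outside $H$ and hence outside $U'$. Thus $U_{E_x}$ contains
the $t$-dimensional space $U'\oplus\langle p'\rangle$. By the maximality
of $t$, the two spaces are equal. Applying~\eqref{For_span} to $E_x$,
we obtain
\[
 x\in E_x\cap C\subseteq U'\oplus\langle p'\rangle\subseteq U'+K_j.
\]
This proves~\eqref{For_support}.

\emph{Step 5: comparing degrees.} Put $Z=C\cap(U'+K_j)$. The quotient
map $Z\to V/K_j$ has kernel $C\cap K_j$, and its image lies in that of
$U'$. Hence $\dim Z\le(k-\delta)+(t-1)$, and $Z$ has codimension at
least $\delta-t+1$ in $C$. By~\eqref{For_support}, the nonzero function
$h$ vanishes at $0$ and outside $Z$. Lemma~\ref{L:support}
and~\eqref{For_upper} give
\[
 (\delta-t+1)(q-1)<2m-t-(q-1).
\]
Rearranging and using $t\le2m/q$, we find that
\[
 (\delta+2)(q-1)<2m+t(q-2)\le2m+\frac{2m(q-2)}{q}=\frac{4m(q-1)}{q}.
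\]
Therefore $m>(\delta+2)q/4$, as claimed.
\end{proof}

\section{Finite rings and partial spreads}\label{Sec_rings}

\begin{proof}[Proof of Theorem~\ref{Tm_main}(a)]
The upper bound is the construction recalled in the introduction. For
the lower bound, let $A_1,\dots,A_m\in M_n(\F_q)$ with $m\le(n+2)q/4$.
We pass from matrices to their graphs, as is done for $n=2$ in
\cite[Section~4]{DS}. In $V=\F_q^n\oplus\F_q^n$, put
\[
 C=\{(0,v):v\in\F_q^n\},\qquad K_i=\{(v,-A_iv):v\in\F_q^n\}.
\]
Then $C\cap K_i=0$ for all $i$. In particular, $C$ is itself a common
complement of $K_1,\dots,K_m$. Theorem~\ref{Tm_complement}, with
$k=\delta=n$, gives a common complement $L$ of $C,K_1,\dots,K_m$.

Since $V=L\oplus C$, there is a matrix $X$ with
$L=\{(v,Xv):v\in\F_q^n\}$. The condition $L\cap K_i=0$ says that
$X+A_i$ is invertible. So $\{A_1,\dots,A_m\}$ is not a covering set,
and $\kappa(M_n(\F_q))>(n+2)q/4$. The assertion about domination
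follows from~\eqref{For_DS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tm_main}(b)]
We first check that every matrix ring $S=M_n(\F_q)$ satisfies
\begin{equation}\label{For_simple}
 \gamma(\tau(S))>\frac{nq}{4}\ge\frac{n(q-1)+1}{4}.
\end{equation}
For $n\ge3$, this follows from part~(a). Let $n\le2$. If $D$ dominates
$\tau(S)$, then $D\cup(-D)$ is a covering set. Hence part~(a) gives
\[
 \gamma(\tau(S))\ge\frac{\kappa(S)}{2}>\frac{(n+2)q}{8}\ge\frac{nq}{4}.
\]

Now let $R/J(R)\cong\prod_iR_i$ with $R_i=M_{n_i}(\F_{q_i})$. An
element of $R$ is a unit if and only if its image in every $R_i$ is a
unit. Choosing one preimage of each member of a covering set of $R_i$
therefore gives a covering set of $R$. Thus
$\gamma(\tau(R))\le\kappa(R)\le\mu(R)$.

Finally, let $D\subseteq R$ have at most $\mu(R)/4$ elements, and let
$D_i$ be its image in $R_i$. By~\eqref{For_simple}, $D_i$ does not
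dominate $\tau(R_i)$. So there is $x_i\in R_i\setminus D_i$ whose sum
with every member of $D_i$ is a unit. Choose $x\in R$ with image $x_i$
in $R_i$ for every $i$. Then $x\notin D$, and its sum with every member
of $D$ is a unit. Hence $D$ does not dominate $\tau(R)$.
\end{proof}

A \emph{partial spread} of $\PG(2n-1,q)$ is a family of
$n$-dimensional subspaces of $\F_q^{2n}$ any two of which meet
trivially. It is \emph{maximal} if no further subspace can be added.

\begin{corollary}\label{Cor_spreads}
Every maximal partial spread of $\PG(2n-1,q)$ has more than
$(n+2)q/4+1$ members.
\end{corollary}

\begin{proof}
Let its members be $C,K_1,\dots,K_m$. Then $C$ is a common complement of
$K_1,\dots,K_m$. By maximality, the whole family has no common
complement. Theorem~\ref{Tm_complement}, with $k=\delta=n$, forces
$m>(n+2)q/4$.
\end{proof}

\end{document}
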